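\documentclass[manuscript, nonacm]{acmart}

\usepackage[linesnumbered, ruled, lined, noend]{algorithm2e}
\SetKwProg{Def}{def}{:}{}
\SetKwFunction{Controls}{necessary\_controls}
\SetKwFunction{Components}{components}
\SetKwFunction{Build}{build\_template}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\setcopyright{none}

\begin{document}

\title{Multiplexer Simplification for State Preparation with an Asymptotically Optimal Number of CNOT Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum State Preparation (QSP) compiles a vector with $N=2^n$ amplitudes into a circuit. For unentangled states, a recent method deletes controls of quantum multiplexers in time $O(N\log N)$ and leaves about $2^{n_i}$ CNOT gates for each entangled component with $n_i$ qubits. We bring both quantities to their asymptotic limits. A single pass over the input finds all removable controls, or all entangled components, in time $O(N)$. We then prove that every component can be prepared exactly, without ancillas, with $(1/2+o(1))2^{n_i}$ CNOT gates and depth $O(2^{n_i}/n_i)$. The constant $1/2$ matches the parameter-counting lower bound, so it also settles the leading term of the CNOT count of general QSP. The circuit first rotates the state so that its next multiplexer has only two distinct gates, and such a multiplexer has negligible cost. The rotation angles are shown to exist by a topological argument. We do not give a polynomial-time algorithm to compute them.
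\end{abstract}

\maketitle

\section{Introduction}

Many quantum algorithms start by loading classical data into the amplitudes of a register. The loading circuit runs in every execution of the algorithm, and on current devices its two-qubit gates are the main source of error.

A compiler for this task is therefore judged by two costs: the classical time spent analyzing the data, and the number of CNOT gates in the resulting circuit. In this work, we study both costs for states that factor into smaller states. A general state is the case with only one factor.

\subsection{Quantum State Preparation}

A Quantum State Preparation (QSP) algorithm receives $N=2^n$ amplitudes and returns a circuit that maps $\ket{0}^{\otimes n}$ to the corresponding state. A sequence of quantum multiplexers does this with $2^n-n-1$ CNOT gates~\cite{bergholm,iten}. The Schmidt decomposition lowers the leading term to $\frac{23}{24}2^n$~\cite{plesch,iten}, and Li, Zhang and Zhang recently obtained $\frac{11}{12}2^n$~\cite{li}. Kang and Oh report a further reduction through a new unitary synthesis method~\cite{kang}; we have not checked their constant and do not quote it. The optimal depth without ancillas is $\Theta(2^n/n)$~\cite{sun}.

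Counting parameters gives a lower bound with leading term $\frac12 2^n$~\cite{plesch,iten}, and we know of no earlier construction that reaches it. For unitary synthesis, the analogous bound is met numerically for $n\le5$~\cite{wierichs}. For three-qubit unitaries it has been proved tight by computing a degree modulo two; see Ref.~\cite{yang} and the work that it extends.

Unentangled states admit smaller circuits. The BAA algorithm finds their factors by a search over subsets of qubits~\cite{araujo}. De Carvalho et al.~\cite{carvalho}, whose work is our starting point, replace this search with the removal of unnecessary multiplexer controls. Their simplification takes time $O(N\log N)$ and gives depth $O(2^{n_e})$, where $n_e$ is the size of the largest entangled component. Inside a generic component no control can be removed, so the leading constant stays equal to one.

\subsection{Contributions}

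This work has two results.
\begin{itemize}
\item \textbf{Multiplexer simplification}. All removable controls of a multiplexer with $N$ gates are found with $N-1$ comparisons, which is optimal. A similar pass finds the entangled components of any state in linear time.
\item \textbf{State preparation}. Any $n$-qubit state can be rotated, with $(1/4+o(1))2^n$ CNOT gates, so that the multiplexer that separates its first qubit costs only $o(2^n)$. Repeating this step gives the optimal leading constant.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $\ket\psi$ be an $n$-qubit state whose entangled components have $n_1,\dots,n_m$ qubits, and let $n_e=\max_i n_i$.
\begin{enumerate}
\item[(a)] The components can be computed from the amplitudes in time $O(2^n)$.
\item[(b)] There is a circuit without ancillas that prepares $\ket\psi$ exactly, with depth $O(2^{n_e}/n_e)$ and at most
$$\sum_{i:\,n_i\ge2}\left(\frac12+\frac{c}{\log n_i}\right)2^{n_i}$$
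CNOT gates, where $c$ is an absolute constant.
\item[(c)] Almost every state that factors over the same partition of the qubits needs at least $\frac12\sum_i(2^{n_i}-n_i-1)$ CNOT gates.
\end{enumerate}
\end{theorem}

Part (b) is the main result. Part (c) is the usual parameter count, included to show that (b) is tight.

\textbf{Evaluation}. The comparison with previous methods is analytical, and no experiments are reported. Part (a) is an explicit algorithm. Part (b) is an asymptotic statement about the existence of circuits, and Section~\ref{sec:discussion} describes its limitations.

Section~\ref{sec:qc} fixes the notation and lists the known results that we use. Section~\ref{sec:spm} recalls state preparation with multiplexers. Section~\ref{sec:simp} presents the method and proves Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} concludes with open problems.

\section{Quantum Circuits}\label{sec:qc}

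\subsection{Qubits}

We write $\ket\psi=\sum_{x=0}^{N-1}\psi_x\ket x$ and ignore global phases. An index $x$ is identified with the set of positions where its binary representation has a one. A set $S$ of qubits is a \emph{cut} if $\ket\psi$ is the tensor product of a state on $S$ and a state on the other qubits. The \emph{entangled components} are the factors on the minimal nonempty cuts. In running times, an operation on indices and an exact arithmetic operation or comparison have unit cost.

\subsection{State Transformations}

We label the tensor products of $I,X,Y,Z$ by the vectors of $V=\F^{2n}$, so that $P_uP_v$ is proportional to $P_{u+v}$. The symbols $X,Y,Z$ also denote the corresponding labels. The symplectic form $\ip uv$ is $0$ if $P_u$ and $P_v$ commute and $1$ otherwise. A \emph{Lagrangian} is an $n$-dimensional subspace of $V$ on which this form vanishes. For $v\ne0$, the rotation with axis $v$ is $R_v(\theta)=e^{-i\theta P_v/2}$.

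A Clifford gate $C$ satisfies $CP_vC^\dagger=\pm P_{\bar Cv}$ for a symplectic linear map $\bar C$, and every symplectic map arises in this way~\cite{aaronson}. The gate $C_v=R_v(\pi/2)$ is a Clifford gate. Its map is the transvection
$$T_v\xi=\xi+\ip v\xi v,\qquad T_v^2=I.$$
The transvections generate the symplectic group. By Witt's theorem, any list of independent and pairwise orthogonal vectors can be sent to any other such list of the same length by a symplectic map~\cite{taylor}.

\subsection{Quantum Circuits}

Circuits consist of arbitrary one-qubit gates and CNOT gates between any two qubits, with no ancillas or measurements. A CZ gate costs one CNOT. We use three known decompositions.
\begin{enumerate}
\item[(D1)] Every $n$-qubit Clifford gate has a circuit of depth $O(n/\log n)$, and hence with $O(n^2/\log n)$ CNOT gates~\cite{jiang}. The size bound is due to Refs.~\cite{patel,aaronson}.
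\item[(D2)] A rotation $R_v(\theta)$ costs $O(n)$ gates, by computing a parity with a ladder of CNOT gates.
\item[(D3)] A gate in $SU(2)$ controlled by at most $n-2$ of the $n$ qubits costs $O(n)$ gates~\cite{barenco}.
\end{enumerate}

\subsection{Quantum Multiplexers}

A multiplexer with $k$ controls is a list of one-qubit gates $U_0,\dots,U_{2^k-1}$. It applies $U_x$ to the target when the controls hold $x$. Up to a diagonal gate, it costs $2^k-1$ CNOT gates~\cite{bergholm}. Control $j$ is \emph{necessary} if $U_x\ne U_{x\setminus\{j\}}$ for some $x$, and otherwise it can be removed. We call a multiplexer \emph{Boolean} if each $U_x$ is either $I$ or $iX$.

\section{Quantum State Preparation with Multiplexers}\label{sec:spm}

It is convenient to build the inverse of the preparation circuit. Write
$$\ket\phi=\sum_{x\in\{0,1\}^{n-1}}(\phi_{0x}\ket0+\phi_{1x}\ket1)\ket x .$$
If $U_x$ sends the vector in parentheses to a multiple of $\ket0$, the multiplexer with gates $U_x$ maps $\ket\phi$ to a state $\ket0\ket{\phi'}$. The procedure then continues with $\ket{\phi'}$~\cite{bergholm}.

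This step removes $N$ real parameters with about $N/2$ CNOT gates. However, a circuit can carry four parameters per CNOT gate, so the count alone would allow $N/4$. We will spend about $N/4$ CNOT gates before the multiplexer, in order to reach the following situation. Let $\mathcal Q$ be the set of the $N$ labels in $\{X,Y\}\otimes\{I,Z\}^{\otimes(n-1)}$.

\begin{lemma}\label{lem:equations}
If $\bra\phi P_q\ket\phi=0$ for all $q\in\mathcal Q$, then a Boolean multiplexer maps $\ket\phi$ to a state $\ket0\ket{\phi'}$.
\end{lemma}

\begin{proof}
Since $X+iY=2\ket0\bra1$, the hypothesis gives $\sum_x(-1)^{s\cdot x}\,\overline{\phi_{0x}}\,\phi_{1x}=0$ for all $s\in\{0,1\}^{n-1}$. The Walsh--Hadamard transform is invertible, so $\overline{\phi_{0x}}\,\phi_{1x}=0$ for all $x$. Take $U_x=iX$ if $\phi_{1x}\ne0$, and $U_x=I$ otherwise.
\end{proof}

\section{Multiplexer Simplification}\label{sec:simp}

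Section~\ref{sec:linear} treats the repetitions that are already present in the input. Section~\ref{sec:boolean} shows that Boolean multiplexers are cheap. Sections~\ref{sec:criterion} to~\ref{sec:build} construct a circuit that solves the equations of Lemma~\ref{lem:equations} for every input state, and Section~\ref{sec:cost} adds the costs.

\subsection{Removing Controls in Linear Time}\label{sec:linear}

The method of Ref.~\cite{carvalho} may traverse the multiplexer once for each control. One traversal is enough, because a single mismatch can expose several controls. For instance, if $U_0=U_1=U_2\ne U_3$, both controls are necessary. Algorithm~\ref{alg:1} keeps the set $S$ of controls known to be necessary and compares each gate with the gate predicted by $S$.

\begin{algorithm}[!htbp]
\caption{\textbf{NecessaryControls Function}}\label{alg:1}
\Def{\Controls{$U_0,\dots,U_{N-1}$}}{
  $S=\emptyset$\;
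  \For{$x=1$ \KwTo $N-1$}{
    \lIf{$U_x\ne U_{x\cap S}$}{$S=S\cup x$}
  }
  \Return{$S$ and the gates $U_x$ with $x\subseteq S$}\;
}
\end{algorithm}

\begin{proposition}
Algorithm~\ref{alg:1} returns exactly the necessary controls. No deterministic algorithm based on equality tests between the gates uses fewer than its $N-1$ comparisons in the worst case.
\end{proposition}

\begin{proof}
Before step $x$, the invariant is that all controls in $S$ are necessary and that $U_y=U_{y\cap S}$ for $y<x$. A match preserves it. After a mismatch, every $j\in x\setminus S$ satisfies $U_{x\setminus\{j\}}=U_{x\cap S}\ne U_x$, so $j$ is necessary. With $S'=S\cup x$, we have $x\cap S'=x$, and $U_{y\cap S'}=U_{y\cap S}=U_y$ for $y<x$. At the end, the invariant shows that no control outside $S$ is necessary.

If an algorithm makes fewer than $N-1$ comparisons on a constant multiplexer, the graph of compared pairs is disconnected. Replacing all gates in one connected part by another gate changes the correct output but no answer.
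\end{proof}

Algorithm~\ref{alg:2} applies the same idea directly to the amplitudes, so zero amplitudes and phases need no conventions. The problem is equivalent to factoring a multilinear polynomial into factors on disjoint variables, for which polynomial-time algorithms are known~\cite{shpilka}.

\begin{algorithm}[!htbp]
\caption{\textbf{Components Function}}\label{alg:2}
\Def{\Components{$\psi$}}{
  Find $o$ with $\psi_o\ne0$ and set $a(x)=\psi_{x\oplus o}/\psi_o$ for all $x$\;
  Put each qubit in its own block\;
  \For{$x=1$ \KwTo $N-1$}{
    $B=$ block that contains the highest bit of $x$\;
    \lIf{$a(x)\ne a(x\cap B)\,a(x\setminus B)$}{merge all blocks that meet $x$}
  }
  \Return{the blocks}\;
}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Since $a(\emptyset)=1$, a set $S$ is a cut if and only if $a(x)=a(x\cap S)a(x\setminus S)$ for all $x$. Before step $x$, the invariant is that every cut is a union of blocks and that
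\begin{equation}\label{eq:product}
a(y)=\prod_{\text{blocks }B'}a(y\cap B')
\end{equation}
for all $y<x$. If $x\subseteq B$, the test finds a match and \eqref{eq:product} is trivial for $y=x$. Otherwise $x\cap B$ and $x\setminus B$ are smaller than $x$, so the test finds a match exactly when \eqref{eq:product} holds for $y=x$.

If a cut $S$ splits $x$ into two nonempty parts, applying \eqref{eq:product} to both parts proves it for $x$. After a mismatch, therefore, no cut splits $x$, and cuts remain unions of blocks after the merge. Equation~\eqref{eq:product} survives for $y<x$, by applying its old version to the intersection of $y$ with the new block. It is now trivial for $y=x$.

At the end every block is a cut and every cut is a union of blocks. The amplitudes of the component on $B$ are proportional to $a(y\oplus(o\cap B))$, for $y\subseteq B$. There are at most $n-1$ merges, each of cost $O(n)$, so the time is $O(N)$.
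\end{proof}

Linear time is optimal for $n\ge2$, since changing the sign of one unread amplitude of $\ket+^{\otimes n}$ changes its components.

\subsection{Boolean Multiplexers}\label{sec:boolean}

A Boolean multiplexer may have no removable control, but its gates can be processed in groups of size $\Theta(n^2)$. The construction combines (D1) with the use of borrowed qubits~\cite{barenco} and a network of controlled swaps~\cite{low}.

\begin{lemma}\label{lem:boolean}
A Boolean multiplexer on $n\ge16$ qubits has a circuit with $O(N/\log n)$ CNOT gates and depth $O(N/n)$.
\end{lemma}

\begin{proof}
Choose $h=2^s$ with $n/8<h\le n/4$. Split the controls into two $s$-bit registers $j,l$ and a register $x$ with $n-1-2s\ge2h$ bits. Let $p,q$ be disjoint $h$-bit parts of $x$, and let $t$ be the target. For each value $a$ of $x$, define a binary $h\times h$ matrix $B_a$ by $U_{(j,l,a)}=(iX)^{B_a[j,l]}$.

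Let $F$ be the map $p\mapsto p+te_j$ and let $G$ be the map $q\mapsto q+e_l$, where $e_j,e_l$ are unit vectors. Each costs $O(h)$ gates: a binary tree of $h-1$ controlled swaps brings the addressed bit to the first position, a CNOT or $X$ gate acts there, and the swaps are undone. Let $D_a$ be the Clifford gate that applies the phase $(-1)^{p^TB_aq}$.

The sequence $D_a,F,D_a,G,D_a,F,D_a,G$ restores all registers. It evaluates the bilinear form at $(p,q)$, $(p+te_j,q)$, $(p+te_j,q+e_l)$ and $(p,q+e_l)$, so its total phase is $(-1)^{tB_a[j,l]}$. Thus this sequence, which we call $E_a$, applies $Z^{B_a[j,l]}$ to the target for every value of $x$.

Let $A_a$ apply $e^{i\pi X/4}$ to the target when $x=a$. Since $Ze^{-i\pi X/4}Z=e^{i\pi X/4}$, the product $A_aE_aA_a^\dagger E_a$ applies $(iX)^{B_a[j,l]}$ when $x=a$, and the identity otherwise. By (D1) and (D3), it has $O(n^2/\log n)$ CNOT gates and depth $O(n)$. The multiplexer is the product of these circuits over the $2^{n-1}/h^2=O(N/n^2)$ values of $a$.
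\end{proof}

\subsection{Existence of the Angles}\label{sec:criterion}

A \emph{template} is a matrix product $\T=G_1\cdots G_l$ of fixed Clifford gates and rotations $R_v$, each rotation with its own free angle. We now give an algebraic test which guarantees that a template can solve the equations of Lemma~\ref{lem:equations}.

All polynomials below are formal polynomials over $\F$, so $x^2\ne x$. Restriction to a subspace means substitution of its linear parametrization. For a polynomial $f$ in the coordinates of $\xi\in V$, define
\begin{equation}\label{eq:action}
f\cdot C=f\circ\bar C,\qquad
f\cdot R_v=\partial_vf=\frac{f(\xi)+f(T_v\xi)}{\ip v\xi}.
\end{equation}
The quotient is a polynomial. If $f$ is homogeneous of degree $d$, then $\partial_vf$ is zero or homogeneous of degree $d-1$. We obtain $f\cdot\T$ by applying $G_1,\dots,G_l$ in this order. The polynomial associated with our equations is
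$$f_0(\xi)=\prod_{q\in\mathcal Q}\ip q\xi .$$

\begin{lemma}\label{lem:angles}
If $\T$ has $N$ rotations and $f_0\cdot\T=1$, then for every $\ket\psi$ there are angles $\theta$ such that $\ket\phi=\T(\theta)\ket\psi$ satisfies $\bra\phi P_q\ket\phi=0$ for all $q\in\mathcal Q$.
\end{lemma}

For example, let $n=1$, $\alpha=\ip Z\xi$ and $\beta=\ip X\xi$. Then $f_0=\beta(\alpha+\beta)$, $\partial_Xf_0=\beta$ and $\partial_Z\beta=1$. The lemma recovers the fact that $R_XR_Z$ can take any one-qubit state to a basis state.

The lemma is of Borsuk--Ulam type and is assembled from known ingredients. The symmetries of the angles appear in Ref.~\cite{fontana}, and their quotient is a real Bott manifold~\cite{kamishima}. The evaluation by divided differences follows the method of Refs.~\cite{bgg,demazure} for flag varieties.

We use the following properties of the Stiefel--Whitney class $w_1$ of real line bundles on a closed $d$-dimensional manifold~\cite{milnor}. It is additive under tensor products. If sections of some line bundles have no common zero, the product of their classes is zero. If sections of $d$ line bundles have exactly one common zero, and it is transversal, the product is nonzero.

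\begin{proof}
We have $CR_v(\theta)=R_{\bar Cv}(\pm\theta)C$, and \eqref{eq:action} gives $f\cdot(CR_v)=f\cdot(R_{\bar Cv}C)$. We may therefore move the Clifford gates to the right, absorb them into $\ket\psi$, and assume $\T=R_{v_N}(\theta_N)\cdots R_{v_1}(\theta_1)$.

On the torus $(\mathbb R/2\pi\mathbb Z)^N$, let $\sigma_j$ add $\pi$ to $\theta_j$ and negate each $\theta_l$ with $l>j$ and $\ip{v_j}{v_l}=1$. Then $\T(\sigma_j\theta)=P_{v_j}\T(\theta)$ up to a phase. The $\sigma_j$ are commuting involutions. A nonempty product of distinct $\sigma_j$ shifts the angle of its least index by $\pi$, so the action is free. Its quotient $\mathcal M$ is a closed $N$-dimensional manifold.

For $a\in\F^N$, the real functions with $s(\sigma_j\theta)=(-1)^{a_j}s(\theta)$ for all $j$ are the sections of a line bundle on $\mathcal M$. Its class is $\sum_ja_jt_j$, where $t_j\in H^1(\mathcal M;\F)$ is the class for $a=e_j$. Put $\xi_j=\sum_{l\le j}t_lv_l$, a vector whose coordinates are cohomology classes.

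The function $\cos\theta_j$ has class $t_j$, and $\sin\theta_j$ has class $t_j+\ip{v_j}{\xi_{j-1}}$. They have no common zero, so
\begin{equation}\label{eq:bott}
t_j^2=t_j\ip{v_j}{\xi_{j-1}}.
\end{equation}
The $N$ cosines vanish together, transversally, at $2^N$ points of the torus. These points form one orbit, so $t_1\cdots t_N\ne0$.

Let $g$ be a homogeneous polynomial of degree $j$ on $V$. Expanding $g(\xi_{j-1}+t_jv_j)$ in powers of $t_j$ and using \eqref{eq:bott} gives
$$g(\xi_j)=g(\xi_{j-1})+t_j\,(\partial_{v_j}g)(\xi_{j-1}).$$
The first term is zero. Indeed, \eqref{eq:bott} rewrites it as a sum of squarefree monomials of degree $j$ in $t_1,\dots,t_{j-1}$, and there are none. Iterating from $j=N$ to $j=1$, we obtain
$$f_0(\xi_N)=t_1\cdots t_N\,(f_0\cdot\T)\ne0 .$$
Finally, $\bra\psi\T(\theta)^\dagger P_q\T(\theta)\ket\psi$ is a section with class $\ip q{\xi_N}$. The product of these classes over $q\in\mathcal Q$ is $f_0(\xi_N)$, so the sections have a common zero.
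\end{proof}

It remains to reduce $f_0$ to the constant $1$ with almost four rotations per CNOT gate. From now on $n\ge16$, and
$$r=\lfloor n/16\rfloor,\qquad k=4r,\qquad w=2k\le n/2 .$$

\subsection{A Block with Four Rotations per CNOT Gate}

The \emph{grid} $W$ is a template on $r$ row qubits and $r$ column qubits. It visits the pairs $(i,j)\in\{1,\dots,r\}^2$ in lexicographic time order. For each pair, it applies $R_Z$ and then $R_X$ to both row qubit $i$ and column qubit $j$, followed by a CZ gate between them. The grid has $4r^2$ rotations and $r^2$ CNOT gates. Its depth is $O(r)$, since pairs with the same $i+j$ can run in parallel.

Let $\alpha=(\alpha_1,\dots,\alpha_k)$ be the coordinates of $\xi$ on these $2r$ qubits, and let $\eta$ be the other coordinates. A \emph{path} replaces each rotation $R_v$ of $W$ by $I$ or $T_v$, and each CZ gate by its symplectic map. Expanding \eqref{eq:action} gives
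\begin{equation}\label{eq:grid}
(f\cdot W)(\alpha,\eta)=\sum_g c_g(\alpha)\,f(g\alpha,\eta),
\end{equation}
where $g$ runs over the symplectic $k\times k$ matrices. Each path with product $g$ contributes to $c_g$ the reciprocal of a product of nonzero linear forms in $\alpha$.

\begin{lemma}\label{lem:grid}
There is a matrix $g_0$ with $c_{g_0}\ne0$.
\end{lemma}

\begin{proof}
It suffices to find a path whose product is shared by no other path. Before each CZ gate, a path applies a map $\lambda\in\{I,T_Z,T_X,T_XT_Z\}$ to each of its two qubits. Moving these maps to the end of the circuit gives $g=\Lambda\Gamma$. Here $\Lambda$ is block diagonal, with one $2\times2$ block per qubit, and $\Gamma$ is the time-ordered product of the maps
$$I+K_{ij},\qquad K_{ij}\xi=\ip{a_{ij}}\xi\,b_{ij}+\ip{b_{ij}}\xi\,a_{ij}.$$
The \emph{axis} $a_{ij}$ is the preimage of $Z$ under the product of the maps $\lambda$ applied to row qubit $i$ before the gate $(i,j)$. The axis $b_{ij}$ is defined in the same way on column qubit $j$.

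We claim that $g$ determines all axes. In the expansion of $\Gamma$, a nonzero product of maps $K_{ij}$ describes a walk between qubits through gates in increasing time order. Such a walk visits the row qubits in strictly increasing order, and likewise the column qubits. It never returns to its start, so the diagonal blocks of $\Gamma$ are identities. Hence $g$ determines $\Lambda$ and $\Gamma$.

The block of $\Gamma$ from row qubit $i$ to column qubit $j$ is $\ip{a_{ij}}{\cdot}\,b_{ij}$ plus the contributions of longer walks. These use only gates $(i',j')\ne(i,j)$ with $i'\ge i$ and $j'\le j$. By induction on $j-i$, we recover each map $\ip{a_{ij}}{\cdot}\,b_{ij}$. Over $\F$ this map determines both axes, which proves the claim.

Now take the path that always chooses $\lambda=T_X$. For the four choices listed above, $\lambda^{-1}Z$ equals $Z,Z,Y,X$, so only $T_X$ gives $Y$. If another path has the same axes, induction along each qubit shows that it also always chooses $T_X$.
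\end{proof}

\subsection{Rich Polynomials and Exceptional Degrees}

Lemma~\ref{lem:grid} does not prevent $W$ from sending a particular polynomial to zero. We will avoid this with a property that is available in almost every degree.

Let $p$ be a polynomial on $\F^m$ and let $z\in\F^m$ be nonzero. For a nonzero linear form $\ell$ and a space $J$ of linear forms, all vanishing at $z$, define
$$\delta_{z,\ell}\,p=\frac{p(\xi)+p(\xi+\ell(\xi)z)}{\ell(\xi)},\qquad
\Sigma_{z,J}\,p=\sum_{u\in J}p(\xi+u(\xi)z).$$
We call $p$ \emph{rich} if $\Sigma_{z,J}\,p\ne0$ for some $z$ and some $J$ of dimension $w$. We call $p$ \emph{poor} if none of the polynomials $\delta_{z,\ell}\,p$ is rich.

The following observation is used twice. Let $x$ be one of the $m$ variables, let $\Y$ be the space of linear forms in the others, and let $\Phi(x)=\prod_{t\in\Y}(x+t)$. If $\deg_xp<2^m$, division by $\Phi$ gives
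\begin{equation}\label{eq:division}
p=p_0+\Phi\,p_1,\qquad \deg_xp_0,\ \deg_xp_1<2^{m-1}.
\end{equation}
We have $\Phi(x+t)=\Phi(x)$ for $t\in\Y$. Thus $p_0(x+\tau)+\Phi(x)p_1(x+\tau)$ is the unique polynomial in $\tau$ of degree below $|\Y|=2^{m-1}$, over the field of rational functions, that takes the value $p(x+t)$ at every $t\in\Y$. We call it the \emph{interpolant}. Its degree is exactly $e=\max(\deg_xp_0,\deg_xp_1)$, because the coefficient of $\tau^e$ is $b_0+\Phi b_1$ with $b_0,b_1$ free of $x$ and not both zero.

\begin{lemma}\label{lem:interpolant}
If $p$ is poor, $m\ge w+2$ and $\deg_xp<2^m$, then $p_0$ and $p_1$ have degree below $2^{w+1}$ in $x$.
\end{lemma}

\begin{proof}
Choose a second variable $y$ and write $p=p(x,y)$, omitting the other variables. Let $\Y'$ be the space of linear forms in those $m-2$ variables, and let $J\subseteq\Y'$ have dimension $w$. For $u\in\Y'$, apply $\delta$ in the direction of $x$ with $\ell=y+u$, and then $\Sigma$ in the direction of $y$. Since $p$ is poor,
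$$\sum_{a\in J}\frac{p(x,\,y+a)+p(x+y+a+u,\,y+a)}{y+a+u}=0 .$$
For $t,t'\in\Y'$, take $u=t+t'$, substitute $x+t$ for $x$, and clear the denominators. With $\pi_a(\tau)=\prod_{a'\in J\setminus\{a\}}(y+a'+\tau)$, the result is $A_t(t')=B_{t'}(t)$, where
$$A_t(\tau')=\sum_{a\in J}p(x+t,\,y+a)\,\pi_a(t+\tau'),\qquad
B_{t'}(\tau)=\sum_{a\in J}p(x+y+a+t',\,y+a)\,\pi_a(\tau+t').$$
These polynomials have degree below $2^w=|J|$ in $\tau'$ and $\tau$, respectively.

Let $H(\tau,\tau')$ have degree below $2^w$ in each variable and interpolate the common values on $J\times J$. Then $H(t,\tau')=A_t(\tau')$ for $t\in J$. For any $t'\in\Y'$, it follows that $H(\tau,t')$ and $B_{t'}(\tau)$ agree on $J$, so they are equal. Symmetrically, $H(t,\tau')=A_t(\tau')$ for all $t\in\Y'$.

Since $\pi_a(y)=0$ for $a\ne0$ and $\pi_0(y)\ne0$, every $t\in\Y'$ satisfies
$$H(t,\,t+y)=\pi_0(y)\,p(x+t,\,y),\qquad H(t+y,\,t)=\pi_0(y)\,p(x+y+t,\,y).$$
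Therefore $H(\tau,\tau+y)/\pi_0(y)$ takes the value $p(x+t,y)$ at every $t\in\Y=\Y'\cup(y+\Y')$. Its degree is below $2^{w+1}\le2^{m-1}$, so it is the interpolant.
\end{proof}

\begin{lemma}\label{lem:poor}
Let $p\ne0$ be a poor homogeneous polynomial in $m\ge1$ variables, of degree $d<2^m$. Then $d=2^m-2^i+e$ for some $0\le i\le m$ and $0\le e<m2^{w+1}$.
\end{lemma}

\begin{proof}
We use induction on $m$. If every variable has degree below $2^{w+1}$ in $p$, take $i=m$ and $e=d$. This covers $m\le w+1$.

Otherwise $m\ge w+2$ and $\deg_xp\ge2^{w+1}$ for some $x$. By Lemma~\ref{lem:interpolant}, $p_1\ne0$ and $\deg_xp=2^{m-1}+e'$ with $0\le e'<2^{w+1}$. The leading coefficient of $p$ in $x$ is homogeneous of degree $d-2^{m-1}-e'<2^{m-1}$ in the other $m-1$ variables. It is poor, because the operators $\delta$ and $\Sigma$ in those variables act separately on each coefficient of $p$. The induction hypothesis gives $d-2^{m-1}-e'=2^{m-1}-2^i+e''$ with $0\le e''<(m-1)2^{w+1}$. Take $e=e'+e''$.
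\end{proof}

We call a degree \emph{exceptional} if it equals $N$ or has the form in Lemma~\ref{lem:poor} with $m=n$. There are only $O(n^22^{n/2})$ exceptional degrees. They cluster at the degrees $2^n-2^i$ of the Dickson invariants~\cite{dickson}, which every $\delta_{z,\ell}$ sends to zero.

\subsection{Building the Template}\label{sec:build}

A polynomial on $V$ is \emph{active} if its restriction to some Lagrangian is nonzero. The polynomial $f_0$ is active, since all its factors restrict to the same nonzero form on the span of $Z_1,\dots,Z_n$. We will lower its degree while keeping it active. The first step is to express the operators $\delta$ through rotations.

\begin{lemma}\label{lem:delta}
Let $V'\subseteq V$ be a subspace, and let $z\in V'$ be nonzero and orthogonal to $V'$. Suppose that $\ip vz=0$ and that the restriction $\ell$ of $\ip v\cdot$ to $V'$ is nonzero. Then
$$\big(f\cdot C_vR_v+f\cdot C_vR_{v+z}\big)\big|_{V'}=\delta_{z,\ell}\big(f|_{V'}\big).$$
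\end{lemma}

\begin{proof}
On $V'$, both denominators in \eqref{eq:action} equal $\ell$. The two numerators are $f(T_v\xi)+f(\xi)$ and $f(T_v\xi)+f(T_vT_{v+z}\xi)$. Finally, $T_vT_{v+z}\xi=T_v(T_v\xi+\ell z)=\xi+\ell z$.
\end{proof}

The next lemma inserts the grid. A short prefix isolates the term $g_0$ of \eqref{eq:grid}, and (D1) makes this prefix cheaper than the grid by a factor of order $\log n$.

\begin{lemma}\label{lem:round}
Let $f$ be active and homogeneous, with a nonexceptional degree $d<N$. There is a template $G$ with at least $4r^2$ rotations, $r^2+O(n^2/\log n)$ CNOT gates and depth $O(n)$, such that $f\cdot G$ is active.
\end{lemma}

\begin{proof}
\emph{Step 1: obtaining a rich restriction.} Let $L$ be a Lagrangian with $f|_L\ne0$. By Lemma~\ref{lem:poor}, some $\delta_{z',\ell}(f|_L)$ is rich. Choose $v$ such that $\ip v\cdot$ restricts to $\ell$ on $L$. Since $\Sigma$ is linear, Lemma~\ref{lem:delta} shows that $f\cdot C_vR_v$ or $f\cdot C_vR_{v+z'}$ has a rich restriction to $L$. Replace $f$ by that polynomial.

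\emph{Step 2: choosing coordinates.} Take the $2r$ qubits of the grid, with coordinates $\alpha$, and $2r$ other qubits, with coordinates $\beta$. Let $V'$ consist of the labels that contain only $I$ and $Z$ on the remaining $n-k\ge k+1$ qubits. Write its points as $(\alpha,\beta,y,x,\omega)$, where $y=(y_1,\dots,y_k)$ and $x$ is one coordinate. Let $z_1,\dots,z_k,z$ be the basis vectors of the coordinates $y_1,\dots,y_k,x$. They are orthogonal to $V'$.

For each symplectic $k\times k$ matrix $g$, the points $(g\alpha,\alpha,y,x,\omega)$ form a Lagrangian $L_g\subseteq V'$. Define
$$Q_g=\sum_{u\in\operatorname{span}(\alpha,y)}f(g\alpha,\alpha,y,x+u,\omega),$$
where the span of the coordinate forms $\alpha_s,y_s$ has dimension $2k=w$. The direction and the space of forms that witness the richness of $f|_L$ can be matched with $z$ and this span by a linear isomorphism $L_{g_0}\to L$. By Witt's theorem, it extends to a map $\bar C$. After replacing $f$ by $f\cdot C$, we have $Q_{g_0}\ne0$.

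\emph{Step 3: a family of prefixes.} For a binary $k\times k$ matrix $M$, consider the forms
$$\ell_s=y_s+(\alpha+M\beta)_s,\qquad s=1,\dots,k,$$
on $V'$. Choose $v_s$ such that $\ip{v_s}\cdot$ restricts to $\ell_s$. Then $\ip{v_s}z=0$, and $\ip{v_s}{z_t}=1$ exactly when $s=t$. Replacing every $v_s$ by $v_s+\sum_{t<s}\ip{v_s}{v_t}z_t$ preserves the restrictions and makes the $v_s$ pairwise orthogonal. For $\epsilon\in\F^k$, let
$$\mathcal P_{M,\epsilon}=\prod_{s=1}^kC_{v_s}R_{v_s+\epsilon_sz}.$$
The forms $\ell_s$ do not involve $x$. By $k$ applications of Lemma~\ref{lem:delta},
\begin{equation}\label{eq:prefix}
\sum_\epsilon(f\cdot\mathcal P_{M,\epsilon})\big|_{V'}
=\frac1{\ell_1\cdots\ell_k}\sum_{u\in\operatorname{span}(\ell_1,\dots,\ell_k)}f(\alpha,\beta,y,x+u,\omega).
\end{equation}

\emph{Step 4: one of the prefixes works.} Suppose that $f\cdot\mathcal P_{M,\epsilon}W$ vanishes on $L_I$ for all $M$ and $\epsilon$. Sum over $\epsilon$ and use \eqref{eq:grid} and \eqref{eq:prefix}. At the point $(g\alpha,\alpha,y,x,\omega)$, the form $\ell_s$ becomes $y_s+((g+M)\alpha)_s$. Sum also over the substitutions $x\mapsto x+a$ with $a\in\operatorname{span}(\alpha)$. Then $u+a$ runs once through $\operatorname{span}(\alpha,y)$, and for every $M$ we obtain
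$$\sum_gc_g\,\kappa(g+M)\,Q_g=0,\qquad\text{where}\quad
\kappa(M)=\prod_{s=1}^k\frac1{y_s+(M\alpha)_s}.$$
Multiply by $\kappa(g_0+M)$ and sum over $M$. For $g\ne g_0$, the terms for $M$ and $M+g+g_0$ are equal and cancel. In characteristic two, what remains is
$$0=c_{g_0}Q_{g_0}\sum_M\kappa(M)^2
=c_{g_0}Q_{g_0}\left(\prod_{s=1}^k\ \sum_{a\in\operatorname{span}(\alpha)}\frac1{y_s+a}\right)^2 .$$
Each inner sum is nonzero because its poles in $y_s$ are distinct. This contradicts $c_{g_0}\ne0$ and $Q_{g_0}\ne0$. Hence some $f\cdot\mathcal P_{M,\epsilon}W$ is active.

\emph{Step 5: cost.} Let $G$ be the product of the gates from Steps 1 and 2 with this $\mathcal P_{M,\epsilon}W$. All factors of $\mathcal P_{M,\epsilon}$ commute. The axes $v_s+\epsilon_sz$ are pairwise orthogonal, and their pairings with the $z_t$ show that they are independent. By Witt's theorem, $\mathcal P_{M,\epsilon}$ is implemented by a layer of one-qubit rotations between two Clifford gates. By (D1) and (D2), all gates of $G$ outside $W$ together have $O(n^2/\log n)$ CNOT gates and depth $O(n)$.
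\end{proof}

At exceptional degrees, one rotation at a time is enough.

\begin{lemma}\label{lem:single}
Suppose that $f=f_0$, or that $f$ is active and homogeneous of degree $0<d<N$. Then $\partial_vf$ is active for some $v$.
\end{lemma}

\begin{proof}
Suppose that no $\partial_vf$ is active. Then $f\circ T_v=f$ on every Lagrangian, for every $v$. Transvections permute the Lagrangians and generate the symplectic group. By Witt's theorem, $p(y)=f(\sum_iy_iu_i)$ is therefore the same polynomial for all ordered bases $u_1,\dots,u_n$ of all Lagrangians. Call such an $f$ \emph{uniform}. The polynomial $f_0$ is not uniform, because it is active and vanishes on the span of $X_1,\dots,X_n$.

For the other case, we prove by induction on $n\ge1$ that a uniform homogeneous $f$ of degree $0<d<2^n$ has $p=0$. If $n=1$, then $f$ is linear and $f(X)=f(Y)=f(Z)$. Since $X+Y+Z=0$ in $V$, this common value is zero.

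Let $n\ge2$ and $x=y_n$. Appending $Z_n$ to a basis of a Lagrangian on $n-1$ qubits gives a basis of a Lagrangian on $n$ qubits. Hence the coefficient of $x^j$ in $f(\xi'+xZ_n)$ is a uniform polynomial of degree $d-j$ in the label $\xi'$ on $n-1$ qubits. By induction,
\begin{equation}\label{eq:coefficient}
\text{the coefficient of $x^j$ in $p$ is zero whenever }0<d-j<2^{n-1}.
\end{equation}
The polynomial $p$ is invariant under all invertible linear substitutions, so its interpolant is constant. Thus $p_0$ and $p_1$ in \eqref{eq:division} are free of $x$, and $p_1$ is the coefficient of $x^{2^{n-1}}$ in $p$.

If $p_1\ne0$, then \eqref{eq:coefficient} forces $d=2^{n-1}$ and $p_1=1$. The coefficient of $x$ in $p$ is then $\prod_{t\in\Y\setminus\{0\}}t\ne0$, which contradicts \eqref{eq:coefficient} for $j=1$. So $p$ is free of $y_n$, and by symmetry it is free of every variable. Since $d>0$, we conclude that $p=0$, and $f$ is not active.
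\end{proof}

Algorithm~\ref{alg:3} combines the last two lemmas. Its output depends only on $n$, and each of its choices is a finite search.

\begin{algorithm}[!htbp]
\caption{\textbf{BuildTemplate Function}}\label{alg:3}
\Def{\Build{$n$}}{
  $f=f_0$, \ $\T=$ empty product\;
  \While{$\deg f>0$}{
    \eIf{$\deg f$ is exceptional}{
      $G=$ a rotation $R_v$ given by Lemma~\ref{lem:single}\label{line:single}\;
    }{
      $G=$ a template given by Lemma~\ref{lem:round}\label{line:round}\;
    }
    $f=f\cdot G$, \ $\T=\T G$\;
  }
  \Return{$\T$}\;
}
\end{algorithm}

\subsection{Total Cost}\label{sec:cost}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
In Algorithm~\ref{alg:3}, the polynomial $f=f_0\cdot\T$ remains homogeneous and active, and each rotation lowers its degree by one. The algorithm therefore stops after exactly $N$ rotations, with $f_0\cdot\T=1$.

Line~\ref{line:round} is executed at most $N/(4r^2)$ times. Line~\ref{line:single} is executed $O(n^22^{n/2})$ times, at a cost of $O(n)$ gates each. Since $r=\Theta(n)$, the number of CNOT gates in $\T$ is at most
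$$\frac N{4r^2}\left(r^2+O\Big(\frac{n^2}{\log n}\Big)\right)+O(n^32^{n/2})=\frac N4+O\Big(\frac N{\log n}\Big).$$
The same count gives depth $O(N/n)$.

Given any $n$-qubit state, choose the angles of $\T$ by Lemma~\ref{lem:angles}. By Lemmas~\ref{lem:equations} and~\ref{lem:boolean}, a Boolean multiplexer then sets the first qubit to $\ket0$, with $O(N/\log n)$ more CNOT gates and depth $O(N/n)$. Repeat on the remaining qubits, and treat the last $15$ qubits at constant cost. The inverse circuit prepares the state with at most
$$O(1)+\sum_{j=16}^n\left(\frac{2^j}4+O\Big(\frac{2^j}{\log j}\Big)\right)=\frac{2^n}2+O\Big(\frac{2^n}{\log n}\Big)$$
CNOT gates and depth $O(\sum_{j\le n}2^j/j)=O(2^n/n)$.

Apply this construction to all entangled components in parallel. One-qubit components need no CNOT gate, and components with $2\le n_i<16$ are covered by enlarging $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
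A rotation $R_Z$ commutes with the control of a CNOT gate, and $R_X$ commutes with its target. Hence the states produced by a fixed arrangement of $s$ CNOT gates are smoothly parametrized by $2n+4s$ angles~\cite{plesch,iten}. There are finitely many arrangements, so these states form a set of Hausdorff dimension at most $2n+4s$. The states that factor over the given partition form a manifold of dimension $\sum_i(2^{n_i+1}-2)$. The first set has measure zero in this manifold unless $2n+4s\ge\sum_i(2^{n_i+1}-2)$, which is the stated bound.
\end{proof}

\subsection{Discussion}\label{sec:discussion}

Table~\ref{tab:comparison} compares the cost of a generic component. By Theorem~\ref{thm:main}(c), no exact method in this circuit model can have a leading constant below ours. The same circuits also have the optimal order of depth for a single component.

\begin{table}[!htbp]
\caption{Time to detect unentanglement, and leading term of the CNOT count for a generic component with $n_i$ qubits. A dash marks a row that concerns general states only. The circuits of this work are proved to exist, while those in the rows above it come with efficient synthesis algorithms.}
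\label{tab:comparison}
\begin{tabular}{lcc}
\toprule
Method & Detection time & CNOT gates\\
\midrule
Multiplexers~\cite{bergholm} & -- & $2^{n_i}$\\
Simplified multiplexers~\cite{carvalho} & $O(N\log N)$ & $2^{n_i}$\\
Schmidt decomposition~\cite{plesch,iten} & -- & $(23/24)\,2^{n_i}$\\
Diagonal matrix migration~\cite{li} & -- & $(11/12)\,2^{n_i}$\\
This work & $O(N)$ & $(1/2)\,2^{n_i}$\\
\midrule
Lower bound & $\Omega(N)$ & $(1/2)\,2^{n_i}$\\
\bottomrule
\end{tabular}
\end{table}

The two results have different practical scopes. Algorithms~\ref{alg:1} and~\ref{alg:2} can be placed in front of any existing synthesis routine, although we analyzed them only with exact comparisons. Theorem~\ref{thm:main}(b) does not provide a fast compiler. We prove no running time polynomial in $N$ for Algorithm~\ref{alg:3} or for finding the angles, which solve a system of $N$ trigonometric equations. The relative error $O(1/\log n)$ also decreases slowly and has a large constant, so we claim no reduction in CNOT gates at the sizes used on present devices.

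\section{Conclusion}\label{sec:conclusion}

Removable multiplexer controls and entangled components can be found in linear time. Inside a component, a circuit with almost four rotations per CNOT gate can make each multiplexer Boolean, and Boolean multiplexers do not contribute to the leading term. As a consequence, the worst-case number of CNOT gates for exact $n$-qubit state preparation without ancillas is $(1/2+o(1))2^n$.

The main open problem is to compute the angles efficiently. Other directions are to reduce the lower-order term, to handle restricted qubit connectivity, and to extend the argument to isometries and general unitaries.

\section*{Data availability}

No data or software were produced for this work.

\end{document}
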